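# Efficient Inference on Individual Risk Premia under Misspecification and Weak Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a misspecified asset pricing model, the risk premia are defined as the minimizer of a population objective function. The double robust Lagrange multiplier test examines only the first order condition, and only for all premia jointly. We show that the rule used to discard the other stationary points raises the size of a 5% test to at least 9.8%. We then construct a test of any linear restriction on the minimizer itself. For a single premium, it rejects when the likelihood ratio statistic exceeds its $\chi^2_1$ critical value and an eigenvalue gap statistic exceeds its $\chi^2_2$ critical value. In the homoskedastic normal model with known covariance, the size equals the nominal level for every number of assets and factors, with no condition on misspecification or identification. The test attains the power bound under strong identification. With an estimated covariance matrix, it remains uniformly valid when the number of periods minus the number of assets diverges.

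**JEL Classification:** C12, G12

**Keywords:** misspecification, weak identification, subvector inference, risk premia

## 1 Introduction

Empirical work on factor models usually asks whether one particular factor is priced. The other premia are then nuisance parameters, the betas may be close to rank deficient (Kan and Zhang, 1999), and the model seldom prices the test assets exactly (Kan, Robotti, and Shanken, 2013). Kleibergen and Zhan (2022) document that the last two problems commonly occur together. They target the pseudo-true value of the continuous updating estimator (CUE). They assess its identification by comparing a rank statistic, $IS$, with the misspecification statistic $J$, and they test hypotheses on it with the double robust Lagrange multiplier (DRLM) statistic of Kleibergen and Zhan (2025).

Two problems remain. First, the DRLM statistic vanishes at every stationary point of the sample objective function, so its confidence set also contains the maximizer and the saddle points. A power improvement rule removes these components, but we show that this rule does not preserve size. Second, Kleibergen and Zhan (2022) note that size is not guaranteed when nuisance premia are replaced by estimators. They obtain intervals for single premia by projection. Under strong identification, this lengthens a 95% interval by 43% with three factors and by 81% with six.

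We solve both problems in the homoskedastic model that underlies their statistics. Let $LR$ be the likelihood ratio statistic for a linear restriction on the global minimizer. Let $GAP$ measure the separation of the two smallest characteristic roots of the CUE problem. For one restriction, our 5% test rejects when

$$LR>3.84\qquad\text{and}\qquad GAP>5.99 .$$

The first inequality alone over-rejects. We prove that the two together have size exactly 5%, whatever the dimensions and the parameters. The second inequality holds with probability approaching one under strong identification, so the test is then efficient. It uses no sample splitting, randomization, tuning sequence or Bonferroni correction. We also give a closed-form version, and a correction for the estimation of the covariance matrix that covers fixed misspecification and many assets.

Our results add to several lines of work. Subvector tests under correct specification are studied by Guggenberger, Kleibergen, Mavroeidis, and Chen (2012), Kleibergen (2021), and Hoekstra and Windmeijer (2026), the last two of which also use the second smallest root. Kleibergen and Zhan (2026) obtain a size-correct test of no identification from $IS-J$ and a conditional critical value function. Testing identification is thus not new here. In our treatment it is one member of a family of tests, and it decides whether the intervals obtained from the other members are bounded. Londschien and Bühlmann (2024) prove such a duality under correct specification. Vestre (2026) and Ding and Yap (2026) allow for both weak instruments and heterogeneous effects. They study the two-stage least squares estimand with one regressor, using two-step Bonferroni methods. Paindaveine, Remy, and Verdebout (2020) test a fully specified principal direction under weak identification.

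Like Andrews and Mikusheva (2016), we treat the null hypothesis as a surface. Their critical values rest on curvature bounds, while our surface has unbounded curvature and an edge. The failure of the $\chi^2$ law at edges is classical (Chernoff, 1954; Drton, 2009), and Cox and Shi (2023) let the degrees of freedom depend on the data for polyhedral hypotheses. We borrow two geometric ideas. A reflection symmetry forces zero mean curvature (Choe and Hoppe, 2018), and zero mean curvature controls the distance from a Brownian motion to a surface (see Thompson, 2016). The new step combines a bound for the surface with a bound for its edge, without dividing the significance level between them.

Section 2 states the model and shows why the existing rule over-rejects. Section 3 presents the test and its properties. Section 4 applies it to published statistics, and Section 5 concludes. Proofs are in the Appendix.

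## 2 The pseudo-true value in the beta representation

### 2.1 Model and hypotheses

Let $R_t$ contain $N$ returns and $F_t$ contain $K$ factors, with $N\ge p:=K+1$. We condition on the factors and assume

$$R_t=\mu_R+\beta(F_t-\bar F)+u_t,\qquad u_t\ \text{i.i.d. }N(0,\Omega),\qquad t=1,\dots,T .$$

The sample covariance matrix $Q$ of the factors is nonsingular. The matrix $\Omega$ is nonsingular and, until Section 3.5, known. The parameters $\mu_R$ and $\beta$ are unrestricted. A pseudo-true value $\lambda_F^*$ is a minimizer of

$$Q_{CUE}(l)=\frac{(\mu_R-\beta l)'\Omega^{-1}(\mu_R-\beta l)}{1+l'Q^{-1}l}.$$

With $\bar R$ and $\hat\beta$ the least squares estimators, define the $N\times p$ matrices

$$X=\sqrt T\,\Omega^{-1/2}\big(\bar R\ \vdots\ \hat\beta Q^{1/2}\big),\qquad M=\sqrt T\,\Omega^{-1/2}\big(\mu_R\ \vdots\ \beta Q^{1/2}\big).$$

Then

$$X=M+Z,\tag{1}$$

where $Z$ has independent standard normal entries. For $v=(1,-l'Q^{-1/2})'$ we have $TQ_{CUE}(l)=|Mv|^2/|v|^2$. Pseudo-true values therefore correspond to right singular vectors of $M$ for its smallest singular value. We call these *least singular vectors*.

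For an $N\times p$ matrix $Y$, let $\sigma_1(Y)\le\dots\le\sigma_p(Y)$ be its singular values. Fix a $p\times q$ matrix $A$ of rank $q$, with $1\le q\le K$, and put

$$J(Y)=\sigma_1^2(Y),\qquad J_2(Y)=\sigma_2^2(Y),\qquad AR(Y)=\min\{|Yv|^2:\ |v|=1,\ A'v=0\}.$$

We omit the argument when it is $X$. The hypothesis of interest is

$$H_0:\ M\in\mathcal N:=\{Y:\ AR(Y)=J(Y)\}.\tag{2}$$

It states that some least singular vector $v$ of $M$ satisfies $A'v=0$. There are two leading cases.

1. *Restrictions on the premia.* If $C\lambda_F^*=r$ for a $q\times K$ matrix $C$ of rank $q$, then (2) holds with $A'=(r\ \vdots\ CQ^{1/2})$. Here $AR$ is the subset Anderson–Rubin statistic.
2. *No identification.* For $A=(1,0,\dots,0)'$, $AR$ is the $IS$-statistic. Hypothesis (2) then says that the population values of $IS$ and $J$ coincide.

**Remark 1: Conditioning on the factors.** The premia are ex post premia in the sense of Shanken (1992). In this setting, the variance formula in the i.i.d. objective function of Kleibergen and Zhan (2022) is exact.

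**Remark 2: Other settings.** A zero-$\beta$ return is accommodated by taking returns in deviation from a reference asset. Model (1) is also the Gaussian reduced form of homoskedastic instrumental variables regression, where (2) restricts the LIML estimand.

### 2.2 Stationary points versus the minimizer

Let $d(Y,\mathcal A)$ be the Frobenius distance from $Y$ to a closed set $\mathcal A$. The likelihood ratio statistic for (2) is

$$LR=d^2(X,\mathcal N).$$

Fix $\alpha\in(0,1)$ and let $c_k$ be the $1-\alpha$ quantile of $\chi^2_k$.

The power improvement rule is described in the Appendix of Kleibergen and Zhan (2022). It rejects $l$ when $DRLM(l)$ is significant, and also when significant values separate $l$ from the CUE.

**Theorem 1.** *Let $K=1$ and consider the hypothesis $\lambda_F^*=0$. There is a sequence of models, each with unique pseudo-true value zero, along which the power improved DRLM test and the test $LR>c_1$ both have limiting rejection probability at least*

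$$\tfrac12\alpha+\tfrac12e^{-c_1/2}.$$

*For $\alpha=5\%$ this bound is $9.8\%$.*

**Proof:** See the Appendix.

The distortion occurs when the strengths of misspecification and identification are both large and nearly equal. The problem then reduces to testing whether a bivariate normal mean lies on a half-line. The first order condition describes the whole line, whose other half corresponds to the maximizer. At the end point, the population roots tie.

## 3 Tests of risk premia

### 3.1 The double robust likelihood ratio test

The ties form the set $\mathcal D=\{Y:\sigma_1(Y)=\sigma_2(Y)\}$. By Lemma 1 in the Appendix, the squared distance to this set is

$$GAP=d^2(X,\mathcal D)=\tfrac12\big(\sqrt{J_2}-\sqrt J\big)^2 .$$

Put $\bar c=c_{\max(q,2)}$. The *double robust likelihood ratio* (DRLR) test rejects (2) when

$$LR>c_q\qquad\text{and}\qquad GAP>\bar c.\tag{3}$$

Our main result is the following.

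**Theorem 2.** *For all $N\ge K+1$, all $A$ of rank $q\le K$, and all $\alpha\in(0,1)$,*

$$\sup_{M\in\mathcal N}P_M\big(LR>c_q,\ GAP>\bar c\big)=\alpha .$$

**Proof:** See the Appendix.

Neither inequality in (3) is a valid test on its own. The first fails near $\mathcal D$, and the second holds with probability close to one at null values far from $\mathcal D$.

For $q=1$, every two-dimensional singular subspace contains a nonzero vector with $A'v=0$. Hence $\mathcal D\subset\mathcal N$ and $LR\le GAP$. Theorem 2 then also shows that $LR$ is stochastically bounded by $\chi^2_2$ under the null, for any number of nuisance premia.

### 3.2 A closed-form critical value

Computing $LR$ requires a global minimization, although by Lemma 1 only over $p\times p$ matrices. This step can be avoided. If $AR\le(J+J_2)/2$, let $LR_0$ be the smaller root of

$$LR_0\,(J+J_2-LR_0)=(AR-J)(J_2-AR).\tag{4}$$

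Otherwise let $LR_0=GAP$. Define

$$cv(J,J_2)=\frac{J+J_2}{2}-\sqrt{\frac{(J_2-J)^2}{4}-c_q\,(J+J_2-c_q)}\qquad\text{if }GAP>\bar c,$$

and $cv(J,J_2)=\infty$ otherwise.

**Theorem 3.**

*(i) For every $X$, $\ LR_0\le LR\le AR-J$.*

*(ii) The test that rejects when $AR>cv(J,J_2)$ rejects only if the DRLR test does. It therefore has level $\alpha$.*

*(iii) For $q=1$, both tests reject if $\sqrt{AR}-\sqrt J>\sqrt{2c_2}$, and neither rejects if $AR-J\le c_1$.*

**Proof:** See the Appendix.

The subset Anderson–Rubin test thus becomes robust to misspecification after a change of critical value. For fixed $J$, $cv(J,J_2)$ tends to $J+c_q$ as $J_2\to\infty$.

### 3.3 Power

Under misspecification, the least singular vector is strongly identified when the population gap $GAP(M)$ is large. Let $\chi^2_q(\delta^2)$ denote a noncentral $\chi^2$ variable.

**Theorem 4.** *Fix $N$, $K$ and $q$.*

*(i) If $GAP(M_n)\to\infty$ and $d(M_n,\mathcal N)\to\delta<\infty$, the rejection probability of the DRLR test tends to $P(\chi^2_q(\delta^2)>c_q)$. If also $J(M_n)/J_2(M_n)\to0$, the closed-form test has the same limit.*

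*(ii) Let $M_0\in\mathcal N\setminus\mathcal D$, and consider the sphere of radius $\delta$ around $M_0$ in the normal space to $\mathcal N$. No level $\alpha$ test has average power above $P(\chi^2_q(\delta^2)>c_q)$ on this sphere. The DRLR test attains this bound, uniformly on the sphere, as $GAP(M_0)\to\infty$.*

*(iii) For $q=1$, the DRLR test is consistent against every sequence of alternatives against which some sequence of level $\alpha$ tests is consistent.*

**Proof:** See the Appendix.

The efficiency of the DRLR test requires no bound on the amount of misspecification. Part (iii) is specific to one restriction. For $q\ge2$ the test cannot reject when the sample gap is small, even if the hypothesis is far from the data.

### 3.4 Confidence sets and the $IS$-statistic

Let $CS_j$ contain the values $r$ for which the DRLR test does not reject $\lambda^*_{F,j}=r$. By Theorem 2, it covers the $j$-th element of any pseudo-true value with probability at least $1-\alpha$.

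**Theorem 5.** *If the DRLR test rejects the hypothesis of no identification, then every $CS_j$ is a compact interval containing the $j$-th element of the CUE. Otherwise every $CS_j$ is unbounded.*

**Proof:** See the Appendix.

### 3.5 Estimated covariance matrix

Let $\hat u_t$ be the least squares residuals, and put

$$\nu=T-N,\qquad\hat\Omega=\frac1\nu\sum_{t=1}^T\hat u_t\hat u_t'.$$

Compute all statistics with $\hat\Omega$ in place of $\Omega$, and write $\hat J$ for the resulting $J$-statistic. The *feasible* tests divide each of these statistics by $1+\hat J/\nu$. The correction accounts for the error in $\hat\Omega$, which matters to first order when the pricing errors do not vanish.

**Theorem 6.** *Fix $K$. Along any sequence of models that satisfy (2), the limit superior of the rejection probability of the feasible tests is at most $\alpha$ in each of the following cases.*

*(a) $N$ is fixed, $X-M$ converges in distribution to $Z$, $\ \Omega^{-1/2}\hat\Omega\Omega^{-1/2}=I+O_p(T^{-1/2})$, and $J(M)=o(T)$. The errors need not be normal.*

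*(b) The errors are normal and $T-N\to\infty$. No other condition is placed on $N$, $\mu_R$, $\beta$ or $\Omega$.*

**Proof:** See the Appendix.

The feasible tests can be conservative when $N$ is large or $J(M)$ is of order $T$. We do not claim efficiency in those cases.

## 4 Application

At the 5% level, Theorem 3(iii) gives two rules that use only $J$ and $IS$. The hypothesis of no identification is retained if $IS-J\le3.84$. It is rejected if $\sqrt{IS}-\sqrt J>3.47$.

Table 1 applies these rules to statistics reported by Kleibergen and Zhan (2022). Their covariance estimator has divisor $T$, so the feasible statistics equal the reported ones multiplied by $(T-N)/(T+J)$. This factor is below one, which settles the first four rows. In the last two rows, the corrected values of $\sqrt{IS}-\sqrt J$ are 17.1 and 12.7.

**Table 1: Shape of the 95% DRLR confidence sets for individual premia**

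| Specification | Reported $J$ | Reported $IS$ | Confidence sets |
|---|---|---|---|
| Lettau–Ludvigson | 31.11 | 31.75 | unbounded |
| Yogo | 17.14 | 17.34 | unbounded |
| Adrian–Etula–Muir | 28.42 | 31.97 | unbounded |
| He–Kelly–Manela | 35.32 | 35.88 | unbounded |
| Fama–French, $\lambda_0=0$ ($T=202$, $N=25$) | 87.47 | 974.39 | bounded intervals |
| Fama–French, monthly ($T=696$, $N=24$) | 52.25 | 425.55 | bounded intervals |

*Notes:* All rows except the fifth include the zero-$\beta$ return $\lambda_0$.

Neither rule decides the quarterly Fama–French specification with a zero-$\beta$ return. The closed-form test for that case requires $J_2$, which is not reported.

## 5 Conclusion

In the homoskedastic linear factor model, a single pseudo-true risk premium can be tested with correct size under arbitrary misspecification and identification strength, at no cost in power under strong identification. The safeguard is that the two smallest characteristic roots must be significantly apart. We therefore suggest reporting the second root alongside $J$ and $IS$. Our proofs use the Kronecker form of the covariance matrix of $(\bar R,\hat\beta)$ and do not cover general heteroskedasticity.

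## References

Andrews, I., and A. Mikusheva (2016). A geometric approach to nonlinear econometric models. *Econometrica* 84.

Bhatia, R., T. Jain, and Y. Lim (2019). On the Bures–Wasserstein distance between positive definite matrices. *Expositiones Mathematicae* 37.

Chernoff, H. (1954). On the distribution of the likelihood ratio. *Annals of Mathematical Statistics* 25.

Choe, J., and J. Hoppe (2018). Some minimal submanifolds generalizing the Clifford torus. *Mathematische Nachrichten* 291.

Cox, G., and X. Shi (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. *Review of Economic Studies* 90.

Ding, R., and L. Yap (2026). IV inference robust to weak identification and treatment effect heterogeneity. arXiv:2612.42488.

Drton, M. (2009). Likelihood ratio tests and singularities. *Annals of Statistics* 37.

Guggenberger, P., F. Kleibergen, S. Mavroeidis, and L. Chen (2012). On the asymptotic sizes of subset Anderson–Rubin and Lagrange multiplier tests in linear instrumental variables regression. *Econometrica* 80.

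Hoekstra, J., and F. Windmeijer (2026). Best feasible conditional critical values for a more powerful subvector Anderson–Rubin test. arXiv:2601.17843.

Kan, R., C. Robotti, and J. Shanken (2013). Pricing model performance and the two-pass cross-sectional regression methodology. *Journal of Finance* 68.

Kan, R., and C. Zhang (1999). Two-pass tests of asset pricing models with useless factors. *Journal of Finance* 54.

Kleibergen, F. (2021). Efficient size correct subset inference in homoskedastic linear instrumental variables regression. *Journal of Econometrics* 221.

Kleibergen, F., and Z. Zhan (2022). Misspecification and weak identification in asset pricing. arXiv:2206.13600.

Kleibergen, F., and Z. Zhan (2025). Double robust inference for continuous updating GMM. *Quantitative Economics* 16.

Kleibergen, F., and Z. Zhan (2026). Testing for identification in potentially misspecified linear GMM. Working paper, August 2026.

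Londschien, M., and P. Bühlmann (2024). Weak-instrument-robust subvector inference in instrumental variables regression: A subvector Lagrange multiplier test and properties of subvector Anderson–Rubin confidence sets. Preprint.

Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley.

Paindaveine, D., J. Remy, and T. Verdebout (2020). Testing for principal component directions under weak identifiability. *Annals of Statistics* 48.

Shanken, J. (1992). On the estimation of beta-pricing models. *Review of Financial Studies* 5.

Thompson, J. (2016). Brownian motion and the distance to a submanifold. *Potential Analysis* 45.

Vestre, A. (2026). Inference on the TSLS estimand with weak instruments and treatment effect heterogeneity. arXiv:2606.07871.

## Appendix

We write $\|\cdot\|$ for the Frobenius norm, $\Delta$ for the Laplacian, and $\preceq$ for the semidefinite order. A *least singular pair* of $Y$ consists of unit vectors $u,v$ with $Yv=\sigma_1u$ and $Y'u=\sigma_1v$. Every least singular vector $v$ belongs to such a pair, because $N\ge p$.

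**Lemma 1.** *We have $d^2(X,\mathcal D)=(\sigma_2-\sigma_1)^2/2$, and a nearest point results from replacing $\sigma_1$ and $\sigma_2$ by their average. The distances $d(X,\mathcal N)$ and $d(X,\mathcal D)$ depend only on $W=X'X$, and not on the number of rows of $X$. They do not increase when $W$ is replaced by $W+\kappa I$ with $\kappa\ge0$.*

*Proof.* The first claim follows from Mirsky's inequality $\sum_j(\sigma_j(X)-\sigma_j(Y))^2\le\|X-Y\|^2$.

Membership of $Y$ in either set depends only on $Y'Y$. For any $N\ge p$, the orthogonal Procrustes formula gives

$$\min_{Y'Y=V}\|X-Y\|^2=\operatorname{tr}W+\operatorname{tr}V-2\operatorname{tr}(W^{1/2}VW^{1/2})^{1/2}=:\mathfrak b^2(W,V).\tag{5}$$

This proves the second claim. For the third, append the rows $\sqrt\kappa I_p$ to both $X$ and $Y$. ∎

**Lemma 2.** *Let $X\notin\mathcal D$. Let $(\mathcal A,k)=(\mathcal D,2)$ or, provided $LR(X)<GAP(X)$, let $(\mathcal A,k)=(\mathcal N,q)$. There is a smooth function $f$ near $X$ with $f\ge d^2(\cdot,\mathcal A)$ and*

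$$f(X)=d^2(X,\mathcal A),\qquad\|\nabla f(X)\|^2=4f(X),\qquad\Delta f(X)=2k .$$

*Proof.* We first find a nearest point $Y\in\mathcal A$ around which $\mathcal A$ is a smooth submanifold of codimension $k$. We also find a linear isometry $\rho$ that fixes $Y$, preserves $\mathcal A$, and acts as $-1$ on the normal space at $Y$.

*The case $\mathcal A=\mathcal N$.* A nearest point $Y$ is not in $\mathcal D$, since $LR<GAP$. Let $(u,v)$ be a least singular pair of $Y$, so $A'v=0$. Near $Y$, the unit least singular vector $w(\cdot)$ with $w'v>0$ is smooth, and $\mathcal N=\{A'w=0\}$.

For a nonzero $a$ in the column space of $A$, first order perturbation theory gives

$$\nabla(a'w)(Y)=-(Yzv'+Yvz'),\qquad z=(Y'Y-\sigma_1^2(Y)I)^+a .$$

Since $a\perp v$, the vector $z$ is nonzero and orthogonal to $v$. The gradient therefore maps $v$ to $-Yz\ne0$. So $A'w$ has a derivative of rank $q$.

Put $\rho(H)=(I-2uu')H(I-2vv')$. This isometry fixes $Y$, and it preserves $\mathcal N$ because $A'v=0$. Near $Y$ we have $w\circ\rho=-(I-2vv')w$, and hence $A'w\circ\rho=-A'w$. So $\rho$ reverses all normal directions.

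*The case $\mathcal A=\mathcal D$.* The nearest point $Y$ of Lemma 1 has a smallest singular value $\sigma>0$ of multiplicity exactly two. Let $U$ and $V$ contain the corresponding left and right singular vectors.

For $\tilde Y$ near $Y$, choose a smooth orthonormal basis $\tilde V$ of the span of the two lowest right singular vectors, with $\tilde V=V$ at $Y$. Then $\mathcal D$ is the zero set of the traceless part of $\tilde V'\tilde Y'\tilde Y\tilde V$. The derivative of this map at $Y$ in direction $H$ is the traceless part of $\sigma(U'HV+V'H'U)$, and it has rank two. The normal space is therefore $\{USV':S=S',\ \operatorname{tr}S=0\}$.

Let $\rho$ rotate by a right angle in the span of $U$ on the left, and by the same rotation in the span of $V$ on the right. It fixes $Y$, preserves $\mathcal D$, and sends $S$ to $-S$.

*Construction of $f$.* In both cases, write $\mathcal A$ near $Y$ as $\{Y+h+\phi(h)\}$, with $h$ tangent, $\phi(h)$ normal, $\phi(0)=0$ and $D\phi(0)=0$. Invariance gives $\phi(\rho h)=-\phi(h)$. The Laplacian is invariant under orthogonal maps, so $\Delta\phi(0)=0$.

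Split $H$ into its tangent and normal parts $H_\top$ and $H_\perp$. The matrix $X-Y$ is normal. Set

$$f(X+H)=\|X-Y+H_\perp-\phi(H_\top)\|^2 .$$

This is the squared distance from $X+H$ to a point of $\mathcal A$. It satisfies $\nabla f(X)=2(X-Y)$ and $\Delta f(X)=2k-2\langle X-Y,\Delta\phi(0)\rangle=2k$. ∎

For a standard normal vector $Z_k$ in $\mathbb R^k$ and any $x$ with $|x|^2=y$, define

$$\pi_{k,c}(\tau,y)=P\big(|x+\sqrt\tau Z_k|^2>c\big).$$

This function is smooth for $\tau>0$ and $y\ge0$, and it increases in $y$. The heat equation in $\mathbb R^k$ gives

$$\partial_\tau\pi=k\,\partial_y\pi+2y\,\partial_y^2\pi.\tag{6}$$

**Lemma 3.** *For $0<\tau\le1$ and $y\ge0$, $\ \pi_{2,\bar c}(\tau,y)\le\pi_{q,c_q}(\tau,y)$.*

*Proof.* For $q\ge2$ the two thresholds agree, and adding coordinates increases the norm.

For $q=1$, put $g(s)=P(\chi^2_2>c_2s)-P(\chi^2_1>c_1s)$. The ratio of the densities of $\chi^2_2/c_2$ and $\chi^2_1/c_1$ is proportional to $\sqrt s\,e^{-(c_2-c_1)s/2}$, which rises from zero and then falls to zero. So $g$ first increases, then decreases, and then increases. Since $g(0)=g(1)=g(\infty)=0$, we have $g(s)\le0$ for $s\ge1$. Taking $s=1/\tau$ proves the claim at $y=0$.

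For $y>0$, observe $x+\sqrt\tau Z_2$ and test $x=0$ against the equal mixture of $x=(\pm\sqrt y,0)$. By the Neyman–Pearson lemma, rejecting when the squared first coordinate exceeds $c_1$ is most powerful at its own level. Rejecting when the squared norm exceeds $c_2$ has no larger level, by the case $y=0$. It therefore has no larger power, which is the claim. ∎

**Proof of Theorem 1.** Let $M_n$ have orthogonal columns of lengths $n$ and $n+1/n$. Its unique pseudo-true value is zero. With $W=X'X$, put

$$x=\frac{W_{22}-W_{11}}{2\sqrt{\operatorname{tr}W}},\qquad y=\frac{W_{12}}{\sqrt{\operatorname{tr}W}} .$$

As $n\to\infty$, $(x,y)$ converges in distribution to a pair of independent standard normal variables.

For $K=1$, the i.i.d. formula for the DRLM statistic reads $DRLM(l)=(v'Wv_\perp)^2/\operatorname{tr}W$. Here $v$ is the unit vector that corresponds to $l$, and $v_\perp$ is a unit vector orthogonal to it. Thus $DRLM(0)=y^2$. The statistic attains its maximum $x^2+y^2$ at the two directions at 45 degrees from the CUE direction.

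When $x<0$, the direction of $l=0$ is more than 45 degrees from the CUE direction. Every path between them then passes through a maximum. The power improved test therefore rejects on the event

$$\{x>0,\ y^2>c_1\}\cup\{x<0,\ x^2+y^2>c_1\}.$$

Its limiting probability is $\alpha/2+e^{-c_1/2}/2$.

Finally, $(AR-J)(J_2-AR)=W_{12}^2$, so $LR_0=y^2+x^21\{x<0\}+o_p(1)$. The claim for $LR$ follows from the deterministic bound in Theorem 3(i). ∎

**Proof of Theorem 2.** For $0<\tau\le1$ define

$$\mathcal U(\tau,X)=\min\big\{\pi_{q,c_q}(\tau,LR(X)),\ \pi_{2,\bar c}(\tau,GAP(X))\big\}.$$

We show that $\mathcal U$ is a supersolution of the heat equation. With $e_i$ the coordinate directions in $\mathbb R^{N\times p}$, let

$$\Delta_\eta\mathcal U(\tau,X)=\eta^{-2}\sum_i\big[\mathcal U(\tau,X+\eta e_i)+\mathcal U(\tau,X-\eta e_i)-2\,\mathcal U(\tau,X)\big].$$

*Step 1: Regularity.* The function $\mathcal U$ is an infimum of functions $\pi(\tau,\|X-Y\|^2)$ over $Y$ in $\mathcal N$ or $\mathcal D$. As a Gaussian convolution of an indicator, $\pi(\tau,|x|^2)$ has its time derivative and its second space derivatives bounded by a constant times $1/\tau$. This bounds $2\partial_y\pi+4y\partial_y^2\pi$ and, by the mean value theorem, $2\partial_y\pi$. These are the eigenvalues of the Hessian of $X\mapsto\pi(\tau,\|X-Y\|^2)$.

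It follows that $\mathcal U$ is locally Lipschitz in $\tau$, uniformly in $X$. It also follows that $\Delta_\eta\mathcal U$ is bounded above by a constant times $1/\tau$, uniformly in $X$ and $\eta$.

*Step 2: A differential inequality.* Let $\tau<1$ and $X\notin\mathcal D$. If the second term attains the minimum, apply Lemma 2 to $\mathcal D$. Otherwise Lemma 3 gives

$$\pi_{q,c_q}(\tau,LR)<\pi_{2,\bar c}(\tau,GAP)\le\pi_{q,c_q}(\tau,GAP).$$

Then $LR<GAP$, and Lemma 2 applies to $\mathcal N$.

In either case, composing the minimizing $\pi$ with the function $f$ of Lemma 2 gives a smooth function $\mathcal B\ge\mathcal U$ near $(\tau,X)$, with equality at that point. By Lemma 2 and (6), at that point

$$\tfrac12\Delta\mathcal B=k\,\partial_y\pi+2f\,\partial_y^2\pi=\partial_\tau\mathcal B .$$

If $\partial_\tau\mathcal U$ exists there, it equals $\partial_\tau\mathcal B$, because $\mathcal B-\mathcal U$ has a minimum. The set $\mathcal D$ has Lebesgue measure zero. Hence

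$$\limsup_{\eta\to0}\tfrac12\Delta_\eta\mathcal U\le\partial_\tau\mathcal U\qquad\text{for almost every }(\tau,X).\tag{7}$$

*Step 3: Integration.* Let $\varphi_s$ be the density of $M+\sqrt sZ$, and put $h(s)=\int\mathcal U(1-s,X)\varphi_s(X)\,dX$. By Step 1, $h$ is locally Lipschitz on $(0,1)$. For almost every $s$,

$$h'(s)=-\int\partial_\tau\mathcal U\,\varphi_s+\tfrac12\int\mathcal U\,\Delta\varphi_s .$$

Dominated convergence and a change of variables give

$$\int\mathcal U\,\Delta\varphi_s=\lim_{\eta\to0}\int\mathcal U\,\Delta_\eta\varphi_s=\lim_{\eta\to0}\int(\Delta_\eta\mathcal U)\,\varphi_s .$$

By the upper bound in Step 1, Fatou's lemma and (7), the last limit is at most $2\int\partial_\tau\mathcal U\,\varphi_s$. So $h$ is nonincreasing.

For $M\in\mathcal N$,

$$h(0+)=\mathcal U(1,M)\le\pi_{q,c_q}(1,0)=\alpha .$$

As $s\to1$, $\mathcal U(1-s,M+\sqrt sZ)\to1$ on the event that $M+Z$ satisfies (3). By Fatou's lemma, this event has probability at most $\alpha$.

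Theorem 4(i) with $\delta=0$ shows that the supremum equals $\alpha$. The proof of that result does not use the present theorem. ∎

**Proof of Theorem 3.** (i) For the upper bound, let $v$ attain the minimum that defines $AR$, and put $S=(X'X-JI)^{1/2}$. Consider

$$\begin{pmatrix}S\\ \sqrt J\,I\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}S(I-vv')\\ \sqrt J\,I\end{pmatrix}.$$

The first matrix has the same Gram matrix as $X$. The second has $v$ as a least singular vector. Their squared distance is $AR-J$, so Lemma 1 gives $LR\le AR-J$.

For the lower bound, write $LR_0(m)$ for the value of $LR_0$ with $m$ in place of $AR$. It increases strictly from zero at $m=J$ to $GAP$ at $m=(J+J_2)/2$, and is constant thereafter. Take any $Y\in\mathcal N$, with a least singular pair $(u,v)$ such that $A'v=0$. Put $m=|Xv|^2\ge AR$. It suffices to prove $\|X-Y\|^2\ge LR_0(m)$.

Suppose first that $m\le(J+J_2)/2$. Both $(I-uu')Yv$ and $(I-vv')Y'u$ vanish. Keeping only the corresponding two orthogonal blocks of $X-Y$ gives

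$$\|X-Y\|^2\ge m+|X'u|^2-2(u'Xv)^2.\tag{8}$$

By (4), $m-LR_0(m)$ is the larger root of $\xi^2+(J+J_2-2m)\xi-JJ_2$, and it is nonnegative. For every $\xi$ above this root,

$$2(JJ_2+\xi m)\le(J+\xi)(J_2+\xi).$$

Each eigenvalue $s$ of $X'X$ satisfies $(s-J)(s-J_2)\ge0$, which is equivalent to

$$\frac{s}{s+\xi}\le\frac{JJ_2+\xi s}{(J+\xi)(J_2+\xi)} .$$

Average this inequality, using the squared coordinates of $v$ in the eigenbasis as weights. This yields $v'X'(XX'+\xi I)^{-1}Xv\le1/2$. The Cauchy–Schwarz inequality then gives $2(u'Xv)^2\le|X'u|^2+\xi$. By (8), $\|X-Y\|^2\ge m-\xi$. Letting $\xi$ decrease to the root proves the claim.

Suppose next that $m>(J+J_2)/2$. At $Y$ the reverse weak inequality holds, so equality holds at some $X^\circ$ on the segment from $X$ to $Y$. The first case gives $\|X^\circ-Y\|\ge d(X^\circ,\mathcal D)$. Therefore

$$\|X-Y\|\ge\|X-X^\circ\|+d(X^\circ,\mathcal D)\ge d(X,\mathcal D).$$

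(ii) If $GAP>\bar c\ge c_q$, solving (4) shows that $AR>cv(J,J_2)$ is equivalent to $LR_0>c_q$. Now apply (i) and Theorem 2.

(iii) The second statement follows from (i). For the first, put $t=(\sqrt{AR}-\sqrt J)^2/2$. Since $LR_0\le GAP$, it suffices to show $LR_0\ge t$.

For $q=1$, interlacing gives $AR\le J_2$, and so $GAP\ge t$. This settles the case $AR>(J+J_2)/2$. In the other case we need

$$t(J+J_2-t)\le(AR-J)(J_2-AR).$$

At $J_2=2AR-J$ this follows from $2t\,AR\le(AR-J)^2$. It persists for larger $J_2$, since the slopes of the two sides in $J_2$ satisfy $t\le AR-J$. ∎

**Proof of Theorem 4.** Let $M_0\in\mathcal N$ have singular values $\sigma_j$, and let $\gamma=\sigma_2-\sigma_1$ be large. Let $\Pi$ be the projection on the $q$-dimensional normal space to $\mathcal N$ at $M_0$. We first show that, uniformly over $M_0$ and over bounded sets of $H$,

$$d(M_0+H,\mathcal N)=\|\Pi H\|+O(1/\gamma).\tag{9}$$

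Choose coordinates in which $M_0$ is diagonal, so that $A'e_1=0$. Let $w$ be the unit least singular vector of $M_0+H$ with $w_1\ge0$. Its singular value is $s=\sigma_1+O(1)$. For $j\ge2$, the eigenvalue equation reads

$$(\sigma_j^2-s^2)w_j=-\sigma_j(Hw)_j-\big(H'(M_0+H)w\big)_j .$$

The right side is $O(\sigma_j)$, and $\sigma_j^2-s^2=(\sigma_j^2-\sigma_1^2)(1+O(1/\gamma))$. Hence $w_j=O(1/(\sigma_j-\sigma_1))$. It follows that $w=e_1+O(1/\gamma)$ and $(M_0+H)w=\sigma_1e_1+O(1+\sigma_1/\gamma)$. Substituting back,

$$w_j=-\frac{\sqrt{\sigma_j^2+\sigma_1^2}}{\sigma_j^2-\sigma_1^2}\,\big(\zeta_j(H)+O(1/\gamma)\big),\qquad\zeta_j(H)=\frac{\sigma_jH_{j1}+\sigma_1H_{1j}}{\sqrt{\sigma_j^2+\sigma_1^2}} .$$

The $\zeta_j$ are orthonormal linear functionals. The condition $A'w=0$ imposes $q$ linear restrictions on the terms in parentheses. Without the remainders, these restrictions define the tangent space. So $M_0+H\in\mathcal N$ if and only if $\Pi H=\epsilon(H)$, where $\epsilon$ is a continuous map into the normal space of order $1/\gamma$.

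This gives the lower bound in (9). For the upper bound, Brouwer's theorem provides a normal matrix $H_1=O(1/\gamma)$ with $H_1=\epsilon(H-\Pi H+H_1)$. Then $M_0+H-\Pi H+H_1\in\mathcal N$, which proves (9).

(i) Apply (9) at a point of $\mathcal N$ nearest to $M_n$. This shows that $LR$ converges in distribution to $\chi_q^2(\delta^2)$, while $GAP\to\infty$ in probability.

For the closed-form test, $LR_0\le LR=O_p(1)$. So, with probability approaching one, $AR<(J+J_2)/2$ and (4) holds. If $J/J_2\to0$, (4) first gives $AR-J=O_p(1)$ and then $AR-J=LR_0+o_p(1)$. Theorem 3(i) now implies $LR_0=LR+o_p(1)$.

(ii) The likelihood ratio of the uniform mixture on the sphere against $M_0$ increases in $\|\Pi(X-M_0)\|$. The Neyman–Pearson lemma gives the bound, and (9) gives attainment.

(iii) By the Neyman–Pearson lemma, the power of any level $\alpha$ test stays away from one along a subsequence on which $d(M_n,\mathcal N)$ is bounded. If instead $d(M_n,\mathcal N)\to\infty$, then $\sqrt{GAP}\ge\sqrt{LR}\ge d(M_n,\mathcal N)-\|Z\|\to\infty$. ∎

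**Proof of Theorem 5.** If $GAP\le c_2$, nothing is rejected and $CS_j=\mathbb R$.

Otherwise the closed ball of radius $\sqrt{c_1}$ around $X$ misses $\mathcal D$. On this ball, the unit least singular vector $w(Y)$ is continuous up to sign. Let $g(Y)$ be the $j$-th element of $Q^{1/2}(w_2,\dots,w_p)'$. Then $r\in CS_j$ if and only if $rw_1(Y)+g(Y)=0$ for some $Y$ in the ball.

The identification test rejects exactly when $w_1$ has no zero on the ball. In that case $CS_j$ is the image of the ball under the continuous function $-g/w_1$. This image is a compact interval. It contains the value at $X$, which is the $j$-th element of the CUE.

Suppose instead that $w_1(Y)=0$ at some point of the ball. If $g(Y)=0$, then $CS_j=\mathbb R$. If $g(Y)\neq0$, approach $Y$ through points of the ball with $w_1\ne0$. This is possible because, by the proof of Lemma 2, $\{w_1=0\}$ is a hypersurface near $Y$. Along these points $|g/w_1|\to\infty$. ∎

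**Proof of Theorem 6.** By Theorem 3(ii), it suffices to treat the DRLR test. We may pass to subsequences.

In each case we construct a matrix $X^\circ$ that follows (1) exactly, with a mean that satisfies the null. For $\mathcal A\in\{\mathcal N,\mathcal D\}$ and each fixed $r$, we show that

$$d(X^\circ,\mathcal A)\le r\quad\Longrightarrow\quad\text{the feasible distance to }\mathcal A\text{ is at most }r+o_p(1).\tag{10}$$

The critical values decrease strictly in the level. Theorem 2 applied to $X^\circ$ then bounds the limiting rejection probability by every $\alpha'>\alpha$, which proves the result.

*Case (a).* By Skorokhod's representation, we may take $X^\circ=M+Z$ with $X-X^\circ=o_p(1)$. The division by $1+\hat J/\nu$ only reduces the statistics, so we ignore it. The statistics are then computed from $LX$, where

$$L=(\Omega^{1/2}\hat\Omega^{-1}\Omega^{1/2})^{1/2},\qquad\varepsilon:=\|L-I\|=O_p(T^{-1/2}).$$

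Let $Y\in\mathcal A$ be nearest to $X$. Write $YV=\sigma U$ and $Y'U=\sigma V$, where $\sigma=\sigma_1(Y)$. For $\mathcal N$, $V$ is one least singular vector with $A'V=0$. For $\mathcal D$, it consists of two orthonormal least singular vectors. Put

$$\tilde U=L^{-1}U(U'L^{-2}U)^{-1/2},\qquad\tilde Y=LY(I-VV')+(1-\varepsilon)\sigma\tilde UV'.$$

The two terms of $\tilde Y$ have orthogonal column spaces. For $x\perp V$ we have $|\tilde Yx|\ge(1-\varepsilon)\sigma|x|$. So $\tilde Y\in\mathcal A$.

Moreover, $\|\tilde Y-LY\|=O(\varepsilon\sigma)=o_p(1)$, because $\sigma\le\sigma_1(M)+O_p(1)=o_p(\sqrt T)$. This proves (10).

*Case (b).* Put $a_j=\sigma_j^2(M)+N$. If $a_1$ is bounded, case (a) applies along a subsequence. So let $a_1\to\infty$, and assume that each ratio $a_j/a_1$ has a limit in $[1,\infty]$. Let $I_0$ contain the indices with limit one, and let $I_1$ contain the others. Choose coordinates in which $M$ is diagonal, and put $\Lambda=\operatorname{diag}(a_j)$.

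*Step 1: A normal approximation.* For $W=X'X$,

$$(W-\Lambda)_{ij}=\sigma_i(M)Z_{ij}+\sigma_j(M)Z_{ji}+(Z'Z-NI)_{ij}.$$

These entries have variance $a_i+a_j-N$ off the diagonal, and twice that on it. After standardization, those with $i\le j$ are asymptotically independent and normal. Indeed, for bounded $N$ the last term is negligible. For $N\to\infty$ it obeys the central limit theorem and is asymptotically independent of the first $p$ rows of $Z$.

Let $\hat W$ be the Gram matrix computed with $\hat\Omega$. Given $X$, $\nu\hat W^{-1}$ is Wishart with $\nu$ degrees of freedom and scale matrix $W^{-1}$ (Muirhead, 1982, Theorem 3.2.11). Thus $\hat W=\Psi'\Xi^{-1}\Psi$, where $\nu\Xi$ is standard Wishart and independent of $X$, and

$$\Psi=(\Lambda^{-1/2}W\Lambda^{-1/2})^{1/2}\Lambda^{1/2}=(I+o_p(1))\Lambda^{1/2}.$$

Apply the central limit theorem to $\Xi$, followed by Skorokhod's representation. Almost surely,

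$$(\hat W-\Lambda)_{ij}=\sqrt{v_{ij}}\,(G_{ij}+o(1)),\qquad v_{ij}=a_i+a_j-N+a_ia_j/\nu .$$

Here $G$ is symmetric, with independent centered normal entries of variance one above the diagonal and two on it. We now argue pathwise. In particular $\hat J/a_1\to1$, so

$$(1+\hat J/\nu)^{-1}=\omega(1+o(1)),\qquad\omega=(1+a_1/\nu)^{-1}.$$

*Step 2: A comparison model.* Define

$$\kappa=\tfrac12\omega a_1-\tfrac12\omega^2(a_1-N),\qquad B=\operatorname{diag}(b_j)=\omega\Lambda-\kappa I .$$

Then $0\le\kappa\le\omega a_1/2$, so $b_j\ge\omega a_j/2$ and $b_1\to\infty$. The choice of $\kappa$ gives the identity $\omega^2v_{1j}=b_1+b_j$. Consequently:

- $\omega^2v_{ij}/(b_i+b_j)\to1$ if $i$ or $j$ is in $I_0$;
- $\omega^2v_{ij}/(b_ib_j)\le4(2/a_1+1/\nu)\to0$ for all $i,j$;
- $(b_j-b_1)/b_j$ is bounded away from zero for $j\in I_1$.

The matrix $B^{1/2}$ satisfies the null, since it has the same least singular vectors as $M$. Let $X^\circ=B^{1/2}+Z^\circ$, where the $p\times p$ standard normal matrix $Z^\circ$ is coupled with $G$ so that

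$$\sqrt{b_i}\,Z^\circ_{ij}+\sqrt{b_j}\,Z^\circ_{ji}=\sqrt{b_i+b_j}\,G_{ij}.$$

The remaining orthogonal coordinates of $Z^\circ$ are held fixed along the sequence. Put $W_1=\omega\hat W-\kappa I$, $\ W_2=X^{\circ\prime}X^\circ$ and $D=W_1-W_2$. Then $B^{-1/2}W_kB^{-1/2}\to I$ for $k=1,2$, and

$$D_{ij}=o\big(\sqrt{b_i+b_j}\big)\ \text{ if }i\text{ or }j\in I_0,\qquad D_{ij}=o\big(\sqrt{b_ib_j}\big)\ \text{ otherwise.}\tag{11}$$

We regard $\mathcal A$ as a set of Gram matrices, with the distance $\mathfrak b$ of (5). By Lemma 1, $\omega\hat W$ is no farther from $\mathcal A$ than $W_1$ is. It thus suffices to prove (10) for $W_1$.

*Step 3: Linearizing the distance.* On positive definite matrices, $\mathfrak b$ is a Riemannian distance (Bhatia, Jain, and Lim, 2019). The squared norm of a symmetric matrix $H$ at $W$ is

$$\|H\|_W^2=\max_{S=S'}\{\operatorname{tr}(SH)-\operatorname{tr}(SWS)\},\qquad\text{so that}\qquad\|H\|_B^2=\sum_{i,j}\frac{H_{ij}^2}{2(b_i+b_j)} .$$

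This squared norm is decreasing in $W$ and homogeneous of degree $-1$ in $W$.

Suppose that $B^{-1/2}WB^{-1/2}\to I$ and that one of $\mathfrak b(W,V)$ and $\|V-W\|_B$ is bounded. Since $b_1\to\infty$, both the segment and the geodesic from $W$ to $V$ stay between $(1-o(1))B$ and $(1+o(1))B$. Comparing their lengths gives

$$\mathfrak b(W,V)=\|V-W\|_B+o(1).\tag{12}$$

*Step 4: Transferring a nearest point.* Let $V\in\mathcal A$ satisfy $\mathfrak b(W_2,V)\le r$. By (12), $(V-B)_{ij}=O(\sqrt{b_i+b_j})$. The least eigenvalue $e$ of $V$ therefore satisfies $e\le V_{11}=b_1+O(\sqrt{b_1})$.

For $\mathcal N$, let $P$ project on a least eigenvector of $V$ that is annihilated by $A'$. For $\mathcal D$, let $P$ project on a two-dimensional space of least eigenvectors.

Let $w$ be a unit vector in the range of $P$. The $I_1\times I_1$ block of $V-eI$ dominates a fixed positive multiple of $\operatorname{diag}(b_j)_{j\in I_1}$. The $I_1$ rows of $(V-eI)w=0$ then give $w_j=O(b_j^{-1/2})$ for $j\in I_1$. With (11), this yields $(Dw)_i=o(\sqrt{b_i})$ for all $i$, and $\|PDP\|=o(\sqrt{b_1})$. Hence

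$$\|D-\tilde D\|_B\to0,\qquad\tilde D=(I-P)D(I-P).\tag{13}$$

Let $\Gamma$ be diagonal, with entries $\sqrt{b_1}$ on $I_0$ and $b_j$ on $I_1$. By (11), $\Gamma^{-1/2}D\Gamma^{-1/2}\to0$. The matrix $\Gamma^{-1/2}(V-B)\Gamma^{-1/2}$ is bounded on the $I_0\times I_0$ block and tends to zero elsewhere. Together with the bounds on $e$ and on $b_j-b_1$, this gives

$$\Gamma\preceq O(1)\,\big(V-eI+\sqrt{b_1}\,I\big).$$

So $D\succeq-\eta\,(V-eI+\sqrt{b_1}\,I)$ for some $\eta\downarrow0$. Now define

$$\tilde V=V+\tilde D+\eta\sqrt{b_1}\,(I-P).$$

Then $\tilde V-eI\succeq(1-\eta)(V-eI)\succeq0$ and $(\tilde V-eI)P=0$. Hence $\tilde V\in\mathcal A$. By (12) and (13),

$$\mathfrak b(W_1,\tilde V)=\|V-W_2\|_B+o(1)\le r+o(1).$$

This proves (10). ∎
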